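\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}

\title[]{How many gene trees are needed to reconstruct a normal network?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A binary normal network with $n$ leaves and $k$ reticulations can be reconstructed from the set of all $2^k$ trees that it displays. We show that $O(\log n)$ randomly sampled trees are enough, provided that the inheritance probabilities are bounded away from zero, and that this order is best possible. The reconstruction takes polynomial time and places no restriction on the number or nesting of the reticulations. It tolerates errors that affect each triple of leaves with a small constant probability, so no input tree has to be correct. The result extends to all binary tree-child networks that display no tree twice, which we show to be determined by their trees up to a local move on cycles of length four. As a consequence, {\sc Minimum Hybridisation} is solved exactly, in polynomial time, for almost all samples of at least $Ck\log n$ trees displayed by such a network, where $C$ is a constant. Lastly, we show that an arbitrary tree-child network can require exponentially many sampled trees.
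\end{abstract}

\maketitle

\section{Introduction}

When the history of a set of species includes hybridisation or lateral gene transfer, different genes evolve on different trees, and these trees are displayed by the phylogenetic network that describes the species. A basic problem is to recover the network from the gene trees. This is impossible in general, because distinct networks may display the same trees~\cite{pardi15}. Normal networks~\cite{willson10}, which are the tree-child networks~\cite{cardona09} without shortcuts, are better behaved, and this is one of the main arguments for basing inference on them~\cite{francis25}. Willson~\cite{willson11} showed that a binary normal network can be rebuilt from its display set, that is, the set of all trees that it displays. Bordewich, Linz, and Semple~\cite{bls} gave a bottom-up algorithm that recognises these display sets in polynomial time, and D\"ocker, Linz, and Semple~\cite{doecker24} solved the corresponding problem for level-$1$ networks.

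The display set of a binary normal network with $k$ reticulations has $2^k$ elements. For $k=30$, this is far more than the number of genes in a genome. Willson pointed out this limitation, observed that suitable subsets can suffice, and raised the problem of which ones do (see the preprint version of~\cite{willson11}). Linz and Semple~\cite{linz20} proved that the displayed caterpillars on three and four leaves determine the network, so polynomially many well-chosen trees are enough. However, gene trees cannot be chosen, and a displayed triple can be exponentially rare. For example, start with a cherry $\{b_1,c_1\}$ and, for $i=2,\ldots,h$, add two hybrid leaves $b_i$ and $c_i$, each with one parent on the edge into $b_{i-1}$ and one on the edge into $c_{i-1}$. The resulting normal network displays the triple $b_1b_h|c_h$, but only in a fraction of at most $2^{2-h}$ of its trees. Furthermore, an estimated gene tree on many taxa is seldom entirely correct. Bounds on the amount of data that is needed have recently been obtained for level-$1$ networks~\cite{frohn25}. To our knowledge, the statistical guarantees for networks of unbounded level concern identifiability from an exact distribution (e.g.,~\cite{allman25,francis18}).

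In this paper, we show that a binary normal network on $n$ leaves can be reconstructed in polynomial time from $O(\log n)$ random gene trees (Theorem~\ref{t:main}). More precisely, if each reticulation passes a gene on from each of its two parents with probability at least $p$, then $O(p^{-4}\log n)$ trees suffice. The choices at different reticulations may be dependent, as long as this bound holds conditionally. The input trees may be wrong, unresolved, or incomplete, as long as each triple of leaves is affected with probability at most a small constant that depends only on $p$. Any method needs $\Omega(p^{-2}\log n)$ trees, even without errors, so the dependence on $n$ is optimal. We have not optimised the constants or the running time.

Normality is more than we need. The result holds for every binary tree-child network that displays no tree twice, a property that was studied by Cordue, Linz, and Semple~\cite{cordue14}. This class contains all binary normal networks and all binary level-$1$ networks without $3$-cycles, and it allows shortcuts in networks of any level. A cycle of length four can be drawn in three ways without changing the displayed trees~\cite{gambette12,linz20}. We show that this is the only ambiguity in the whole class, and that the display sets of the class can be recognised in polynomial time (Corollary~\ref{c:display}).

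We then turn to {\sc Minimum Hybridisation}~\cite{baroni05}, which asks for a network that displays a given set of trees with as few reticulations as possible. This problem is NP-hard~\cite{bor07}, and the fixed-parameter algorithm of van Iersel et al.~\cite{iersel22} for its tree-child version has a factor of $(8k)^k$ in its running time. We show that our algorithm returns a network that is optimal among all phylogenetic networks for almost all samples of $Ck\log n$ or more displayed trees (Theorem~\ref{t:hybrid}). Finally, we show that the restriction to networks that display no tree twice cannot be dropped. There are two tree-child networks on $n$ leaves, with different display sets and with all inheritance probabilities at least $2/9$, that cannot be told apart from fewer than $2^{n-4}$ sampled trees (Theorem~\ref{t:ladder}).

Our algorithm deletes one leaf of a cherry or reticulated cherry, recurses, and puts the leaf back. This scheme follows~\cite{linz20}, and our tests can be viewed as quantitative relatives of the conditions used there and in~\cite{bls}. The idea of trusting only those small subtrees that can be estimated reliably goes back to Erd\H{o}s et al.~\cite{erdos99}. The new ingredient is that, however deep the network is, every wrong decision is exposed by an event that involves at most six leaves and has probability bounded away from zero.

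Section~\ref{sec:prelim} collects definitions, and Section~\ref{sec:structure} describes the tree-child networks that display no tree twice. The algorithm and its analysis are in Section~\ref{sec:algorithm}. We deduce the bounds on the number of gene trees in Section~\ref{sec:sampling}, treat {\sc Minimum Hybridisation} in Section~\ref{sec:hybrid}, and establish the exponential lower bound in Section~\ref{sec:ladder}.

\section{Preliminaries}\label{sec:prelim}

We write $X$ for a non-empty finite set of taxa and $n$ for its size.

\noindent {\bf Phylogenetic networks.} A {\it phylogenetic network} $\cN$ on $X$ is a rooted acyclic digraph without parallel edges in which the root has out-degree two, the {\it leaves} (the vertices of out-degree zero) have in-degree one and are the elements of $X$, and every other vertex has total degree three. If $n=1$, then $\cN$ is a single vertex. Vertices of out-degree two are {\it tree vertices}, and vertices of in-degree two are {\it reticulations}. Thus networks are binary unless we say otherwise. It is convenient to give the root an extra incoming edge, called the {\it stem}. A {\it tree edge} is an edge, possibly the stem, whose head is not a reticulation. Each vertex is an ancestor and a descendant of itself.

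Two leaves $a$ and $b$ form a {\it cherry} if they have the same parent. They form a {\it reticulated cherry} with {\it reticulation leaf} $a$ if the parent of $a$ is a reticulation and is a child of the parent of $b$.

\noindent {\bf Tree-child and normal networks.} A network is {\it tree-child} if every non-leaf vertex has a child that is not a reticulation. It is {\it normal} if, in addition, it has no {\it shortcut}, which means that neither parent of a reticulation is an ancestor of the other. If $n\ge 2$, a lowest tree vertex of a tree-child network gives a cherry or a reticulated cherry~\cite{bor16}.

A {\it tree path} from a vertex $v$ is a directed path from $v$ to a leaf that contains no reticulation other than possibly $v$. Let $\Lambda(v)$ be the set of leaves at which the tree paths from $v$ end. In a tree-child network, $\Lambda(v)$ is never empty. The following is immediate.

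\noindent {\bf (P1)} If $y\in\Lambda(v)$, then each ancestor of $y$ lies on the tree path from $v$ to $y$ or is an ancestor of $v$. In particular, if $v$ is a parent of a reticulation $r$, then $y$ is not a descendant of $r$.

\noindent {\bf Switchings and displayed trees.} Let $\cN$ be tree-child. A {\it switching} $s$ selects one edge into each reticulation, and we say that $s$ {\it uses} the selected edges. Deleting the other edges into reticulations gives a spanning tree $\cN_s$ with leaf set $X$. Suppressing its vertices of out-degree one gives the {\it displayed tree} $\cT_s$. The set of all $\cT_s$ is the {\it display set} of $\cN$. (For an arbitrary network, one also removes the vertices of $\cN_s$ with no descendant in $X$.) We call $\cN$ {\it unambiguous} if distinct switchings give distinct trees, that is, if it displays no tree twice.

The {\it cluster} $C_s(v)$ is the set of leaves below $v$ in $\cN_s$. Note that $\Lambda(v)\subseteq C_s(v)$ for all $s$. For a rooted tree $\cT$, we write $\cT|Y$ for its restriction to those of its leaves that lie in $Y$. The {\it triple} $xy|z$ {\it holds} in $\cT$ if $x$, $y$, and $z$ are distinct leaves of $\cT$ and some cluster contains $x$ and $y$ but not $z$. Otherwise it {\it fails}, and $\neg xy|z$ holds. We apply these terms to a switching $s$ by applying them to $\cT_s$.

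\noindent {\bf (P2)} If $s$ uses $(u,r)$, $x\in C_s(r)$, $z\notin C_s(r)$, and $y\in\Lambda(u)$, then $xz|y$ fails.

\noindent Indeed, a cluster that contains $x$ and $z$ contains $C_s(u)$.

\noindent {\bf Random displayed trees.} Let $0<p\le 1/2$. A probability distribution $q$ on the switchings of $\cN$ is {\it $p$-balanced} if each edge into a reticulation is used with conditional probability at least $p$, given the choices at all other reticulations. The standard example is that of independent choices with inheritance probabilities in $[p,1-p]$~\cite{willson12}. For a property $E$ of trees, $q(E)$ is the probability that $\cT_s$ has this property. To {\it reset} a reticulation in a switching is to prescribe its choice and leave all other choices unchanged.

\begin{lemma}\label{l:reset}
Let $q$ be $p$-balanced, let $r$ be a reticulation, and let $S$ and $S'$ be sets of switchings. If each element of $S$ can be turned into an element of $S'$ by resetting $r$, then $q(S')\ge p\,q(S)$.
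\end{lemma}

\begin{proof}
Group the switchings into pairs that differ only at $r$. Each pair that meets $S$ contains an element of $S'$, and this element carries at least a fraction $p$ of the probability of the pair.
\end{proof}

\noindent In particular, two edges into distinct reticulations are both used with probability at least $p^2$.

\section{Tree-child networks that display no tree twice}\label{sec:structure}

In this section, $\cN$ is a tree-child network. A tree vertex is a {\it donor} if one of its children is a reticulation, and a {\it fork} otherwise. For a fork or leaf $t$, the {\it strand} of $t$ is the maximal directed path that ends at $t$ and otherwise consists of donors. The strands partition the vertices that are not reticulations. Two such vertices $u$ and $u'$ lie on the same strand if and only if $\Lambda(u)=\Lambda(u')$, because $\Lambda$ is constant along a strand and splits into two non-empty sets at a fork.

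We say that a leaf $x$ {\it meets} $\{y,y'\}$ {\it at} $u$ under $s$ if $u$ is the lowest ancestor of $x$ in $\cN_s$ whose cluster contains $y$ or $y'$.

\begin{lemma}\label{l:meet}
Let $y\in\Lambda(u)$ and $y'\in\Lambda(u')$, where $y\notin\Lambda(u')$ or $y'\notin\Lambda(u)$, and let $x$ be a third leaf. Then there is a triple or negated triple on $\{x,y,y'\}$ that holds whenever $x$ meets $\{y,y'\}$ at $u$, and fails whenever $x$ meets $\{y,y'\}$ at $u'$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $y\notin\Lambda(u')$. Suppose that $y$ is a descendant of $u'$ and $y'$ is a descendant of $u$. By (P1), $u'$ is a proper ancestor of $u$. By (P1) again, $u$ lies on the tree path from $u'$ to $y'$. But then $y\in\Lambda(u')$, a contradiction.

If $x$ meets $\{y,y'\}$ at $u$, then $xy'|y$ fails and, provided that $y'$ is not a descendant of $u$, the triple $xy|y'$ holds. The same is true with the primed and unprimed symbols interchanged. Hence we can take $xy|y'$ if $y'$ is not a descendant of $u$, and $\neg xy'|y$ otherwise.
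\end{proof}

Suppose, in Lemma~\ref{l:meet}, that $u$ and $u'$ are the parents of a reticulation $r$ and that $x\in\Lambda(r)$. By (P1), $x$ meets $\{y,y'\}$ at the selected parent of $r$. So the triple or negated triple holds precisely when $(u,r)$ is used, and we say that it {\it reads} $(u,r)$. The next lemma is a form of the characterisation in~\cite{cordue14}.

\begin{lemma}\label{l:unambiguous}
A tree-child network is unambiguous if and only if the two parents of each reticulation lie on different strands.
\end{lemma}

\begin{proof}
If the condition holds, then every edge into a reticulation can be read, so $\cT_s$ determines $s$. Otherwise, choose a reticulation $r$ whose parents lie on a common strand and are as close as possible. No reticulation has both parents strictly between those of $r$. Hence some switching uses no edge that leaves a donor strictly between them for a reticulation. Resetting $r$ in this switching does not change the tree.
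\end{proof}

In particular, normal networks are unambiguous. For the rest of the section, let $\cN$ be unambiguous. Reading an edge takes three leaves, so $\cN$ is a tree if $n\le 2$. We also note the following.

\noindent {\bf (P3)} If $n\ge 2$, then the root does not lie on the strand of a leaf.

\noindent Otherwise the root is a donor, and both parents of a highest reticulation lie on its strand.

\noindent {\bf Squares and flips.} A {\it square} consists of a reticulation, its two parents, and a fork that is adjacent to both parents. It has one incoming edge, two {\it internal} tree edges, and three outgoing tree edges, whose heads are its {\it exits}. The two choices at the reticulation join the exits in two of the three possible ways. Label the exits so that these two {\it states} are $t_1t_2|t_3$ and $t_2t_3|t_1$. For each $i\in\{1,2,3\}$, there is exactly one square with these exits and states in which $t_i$ is the child of the reticulation. We call it {\it form $i$}; see Figure~\ref{fig:squares}. A {\it flip} replaces one form with another, and two networks are {\it equivalent} if they are related by flips.

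\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8,v/.style={circle,fill,inner sep=1.4pt},r/.style={rectangle,fill,inner sep=2.2pt}]
\begin{scope}
\node[v] (a) at (1,3) {}; \node[v] (b) at (1.7,2.3) {}; \node[v] (c) at (1.2,1.6) {}; \node[r] (d) at (0.2,0.9) {};
\node (x) at (0.2,0) {$t_1$}; \node (y) at (1.2,0) {$t_2$}; \node (z) at (2.2,0) {$t_3$};
\draw[very thick] (a)--(b)--(c);
\draw (1,3.5)--(a) (a)--(d) (c)--(d) (d)--(x) (c)--(y) (b)--(z);
\end{scope}
\begin{scope}[xshift=4.5cm]
\node[v] (a) at (1.2,3) {}; \node[v] (b) at (0.5,1.9) {}; \node[v] (c) at (1.9,1.9) {}; \node[r] (d) at (1.2,0.9) {};
\node (x) at (0.2,0) {$t_1$}; \node (y) at (1.2,0) {$t_2$}; \node (z) at (2.2,0) {$t_3$};
\draw[very thick] (b)--(a)--(c);
\draw (1.2,3.5)--(a) (b)--(d) (c)--(d) (b)--(x) (d)--(y) (c)--(z);
\end{scope}
\begin{scope}[xshift=9cm]
\node[v] (a) at (1.4,3) {}; \node[v] (b) at (0.7,2.3) {}; \node[v] (c) at (1.2,1.6) {}; \node[r] (d) at (2.2,0.9) {};
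\node (x) at (0.2,0) {$t_1$}; \node (y) at (1.2,0) {$t_2$}; \node (z) at (2.2,0) {$t_3$};
\draw[very thick] (a)--(b)--(c);
\draw (1.4,3.5)--(a) (a)--(d) (c)--(d) (d)--(z) (c)--(y) (b)--(x);
\end{scope}
\end{tikzpicture}
\caption{Forms $1$, $2$, and $3$ of a square. Edges point downwards, and the internal tree edges are thick.}
\label{fig:squares}
\end{figure}

A flip preserves the tree-child property and, once the two states are matched, it preserves every tree $\cT_s$. So it also preserves unambiguity and $p$-balance. Distinct squares are vertex disjoint: the parents of a reticulation have at most one fork as a common neighbour, and a fork cannot be adjacent to four donors. Hence a flip neither creates nor destroys any other square. The {\it canonical form} of $\cN$ is the unique equivalent network in which every square has form $2$. Forms $1$ and $3$ contain a shortcut, so a normal network is its own canonical form.

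Two leaves $a$ and $b$ form a {\it square cherry} if they are the exits $t_1$ and $t_2$, or $t_2$ and $t_3$, of a square, in either order. In the form in which $a$ is the child of the reticulation, $\{a,b\}$ is then a reticulated cherry with reticulation leaf $a$.

\noindent {\bf Deleting and attaching a leaf.} Let $\{a,b\}$ be a cherry, or a reticulated cherry with reticulation leaf $a$. The network $\cN\backslash a$ is obtained by deleting $a$, deleting its parent if this is a reticulation, and suppressing the tree vertices that have lost a child. It is tree-child, and the restriction of $s$ to it gives the tree $\cT_s|(X-\{a\})$. It is unambiguous, since each of its switchings extends to one of $\cN$ in whose tree $\{a,b\}$ is a cherry. A $p$-balanced distribution for $\cN$ induces one for $\cN\backslash a$.

A {\it site} of $\cN$ is either a tree edge that is not internal to a square, or an internal edge of one of the three forms of a square. Equivalent networks have the same sites. For a site $\sigma$ and a new leaf $a$, let $\cT_s+\sigma$ be the tree obtained by taking an equivalent network that contains $\sigma$, subdividing $\sigma$, attaching $a$ to the new vertex, and applying $s$.

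\begin{lemma}\label{l:sites}
Let $\sigma$ and $\sigma'$ be distinct sites of $\cN$. In time $O(n)$, one can find a Boolean combination $E(\sigma,\sigma')$ of at most two triples, involving $a$ and at most three other leaves, such that
\begin{enumerate}[{\rm (i)}]
\item it holds in $\cT_s+\sigma$ with probability at least $p$ under every $p$-balanced distribution, and
\item it fails in $\cT_s+\sigma'$ for every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
First suppose that $\sigma$ and $\sigma'$ are edges of one network equivalent to $\cN$. If their heads lie on different strands, attach $a$ below a new reticulation whose parents subdivide $\sigma$ and $\sigma'$, and take the triple or negated triple that reads the new edge coming from $\sigma$. If their heads lie on the same strand, let $u$ be the higher head. Then $u$ is a donor with a reticulation child $r$. Choose $x\in\Lambda(r)$, $y\in\Lambda(u)$, and $y'$ such that $(u,r)$ can be read on $\{x,y,y'\}$. When $(u,r)$ is used, attaching $a$ to the higher edge gives $xy|a$, and attaching it to the lower edge gives $ay|x$. Take the conjunction of ``$(u,r)$ is used'' and the triple that belongs to $\sigma$.

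Otherwise, $\sigma$ and $\sigma'$ are internal edges of different forms of one square. Choose $x_i\in\Lambda(t_i)$ for each exit $t_i$. For each internal edge, record the indices $i$ such that $x_i$ is below that edge, first in the state $t_1t_2|t_3$ and then in the state $t_2t_3|t_1$. The records are
$$\begin{array}{ccc}
\text{form 1} & \text{form 2} & \text{form 3}\\
(123,23),\ (12,2)\quad & (12,1),\ (3,23)\quad & (12,123),\ (2,23).
\end{array}$$
All six are distinct. Hence, in at least one state, $\cT_s+\sigma$ and $\cT_s+\sigma'$ restrict to two different fixed trees on $\{a,x_1,x_2,x_3\}$. Take the conjunction of the triple on $\{x_1,x_2,x_3\}$ that describes this state and a triple that holds in the first of the two trees but not in the second. In every case, the construction needs a bounded number of graph searches.
\end{proof}

\section{Reconstructing a network from approximate frequencies of small subtrees}\label{sec:algorithm}

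In this section, $\cN$ is an unambiguous tree-child network on $X$ with a $p$-balanced distribution $q$, and
$$\eps=10^{-4}p^4.$$
A {\it local event} is a Boolean combination of at most three triples that together involve at most six leaves. There are $O(n^6)$ local events. A function $f$ on local events is {\it accurate} if, for every local event $E$,
$$\tfrac12 q(E)-\eps\le f(E)\le 2q(E)+\eps.$$
A {\it test event} for an ordered pair $(a,b)$ of leaves is a Boolean combination of at most two triples whose leaves lie in a set of size at most four that contains $b$ and not $a$. The event that always holds is a test event.

The following algorithm reconstructs $\cN$ from an accurate function. If a step cannot be carried out, or would produce a network that is not unambiguous, then the algorithm stops and reports failure.

\noindent {\sc Frequency Reconstruction}\\
\noindent {\bf Input:} The set $X$, the number $p$, and a function $f$ on local events.\\
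\noindent {\bf Output:} An unambiguous tree-child network on $X$.

\begin{enumerate}[{\bf Step 1.}]
\item If $|X|\le 2$, then return the tree on $X$.

\item \label{s:cherry} If there are distinct $a,b\in X$ with $f(\neg ab|x)\le\eps$ for all $x\in X-\{a,b\}$, then apply the algorithm to $X-\{a\}$, add $a$ so that it forms a cherry with $b$, and return the result.

\item \label{s:find} Otherwise, find distinct $a,b,c\in X$ such that the event $K=ab|c$ satisfies the following for all $x\in X-\{a,b\}$ and all test events $F$ for $(a,b)$:
\begin{enumerate}[{\bf (R1)}]
\item $f(K\wedge\neg ab|x)\le\eps$,
\item $f(F\wedge K)\ge \frac p4 f(F)-2\eps$, and
\item $f(F\wedge\neg K)\ge \frac p4 f(F)-2\eps$.
\end{enumerate}

\item \label{s:site} Apply the algorithm to $X-\{a\}$, and let $\cM$ be the network returned. Find a site $\sigma$ of $\cM$ such that $f(E(\sigma,\sigma')\wedge\neg K)>\eps$ for all other sites $\sigma'$.

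\item \label{s:attach} If necessary, flip one square of $\cM$ so that $\sigma$ is an edge. Add $a$ as the child of a new reticulation whose parents subdivide $\sigma$ and the edge into $b$. Return the canonical form of the result.
\end{enumerate}

\noindent Informally, (R1) says that $K$ is the event that $\{a,b\}$ is a cherry, while (R2) and (R3) say that the tree without $a$ does not reveal whether $K$ has occurred. The correctness of the algorithm rests on two lemmas. The first shows that (R1) and (R2) identify the pair $\{a,b\}$. The second is used to show that (R3) identifies which of the two leaves is the hybrid.

\begin{lemma}\label{l:pair}
Let $a$, $b$, and $c$ be distinct leaves, and let $K=ab|c$. Suppose that
\begin{enumerate}[{\rm (i)}]
\item $q(K\wedge\neg ab|x)\le 4\eps$ for all $x\in X-\{a,b\}$, and
\item $q(F\wedge K)\ge \frac p{16}q(F)-4\eps$ for all test events $F$ for $(a,b)$.
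\end{enumerate}
Then $\{a,b\}$ is a cherry, a reticulated cherry, or a square cherry of $\cN$.
\end{lemma}

\begin{proof}
For $W\subseteq X-\{a,b\}$ with $|W|\le 6$, let $K_W$ be the set of switchings for which $K$ holds and $ab|z$ holds for all $z\in W$. By (i) and (ii), each test event $F$ satisfies
\begin{equation}\label{e:KW}
q(F\wedge K_W)\ge \tfrac p{16}q(F)-28\eps.
\end{equation}
Since $\eps\le p^3/20000$, it follows that $q(K_W)\ge p/32$, and we also obtain the following.

\noindent {\bf (A)} Each test event $F$ with $q(F)\ge p^2/32$ holds for some switching in $K_W$.

Let $A$ and $B$ be the strands of $a$ and $b$. We first show that they are adjacent. By (P3), the top vertex of $A$ has a parent, which is a fork or a reticulation. Hence there are at most two possibilities for the first tree vertex $u$ above $A$ in $\cN_s$. For each of them, let $u^\circ$ be the child of $u$ that does not lead to $a$ in $\cN_s$. It is not a reticulation. Choose a {\it guard} in $\Lambda(u^\circ)$, distinct from $b$ unless $\Lambda(u^\circ)=\{b\}$. Choose guards for $B$ in the same way. From now on, $W$ always consists of the at most four guards outside $\{a,b\}$ and at most two further leaves.

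Let $s\in K_W$, and let $v$ be the lowest common ancestor of $a$ and $b$ in $\cN_s$. Then $C_s(v)\cap W=\emptyset$. If $v\notin A$, then $C_s(v)$ contains the guard for the first tree vertex $u$ above $A$. This guard must be $b$, so $u^\circ\in B$ and $v=u$. The symmetric statement holds if $v\notin B$. Therefore one of the following occurs.
\begin{enumerate}[(I)]
\item The vertex $v$ is a fork whose children are the top vertices of $A$ and $B$.
\item The top vertex of $A$ is the child of a reticulation $w$, we have $v\in B$, and $s$ uses $(v,w)$.
\item The top vertex of $B$ is the child of a reticulation $w$, we have $v\in A$, and $s$ uses $(v,w)$.
\end{enumerate}
The network contains at most one of these configurations, since (II) and (III) together would give a directed cycle. By Lemma~\ref{l:unambiguous}, it follows that $v$ does not depend on $s$ or $W$.

Let $U$ be the set of donors in $A\cup B$ that are proper descendants of $v$. If $U$ is empty, then $\{a,b\}$ is a cherry or a reticulated cherry. So let $g\in U$, let $r$ be its reticulation child, let $g'$ be the other parent of $r$, and let $x\in\Lambda(r)$. In (II) and (III), we have $r\ne w$, by acyclicity and Lemma~\ref{l:unambiguous}. As $r$ is a proper descendant of $v$, it follows that $a,b\notin C_s(r)$ for $s\in K_W$. In particular, $x\notin\{a,b\}$. If $x\in W$, then $x\notin C_s(v)$ for all $s\in K_W$. Hence every such $s$ uses $(g',r)$, and $g'\notin U$.

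Suppose that $\Lambda(g')$ contains a leaf $y\notin\{a,b\}$, and put $x$ and $y$ in $W$. By (P2), $bx|y$ fails throughout $K_W$. Now take $s\in K_W$ and reset $r$ to $g$. By (P1), the path to $y$ is unchanged, so the cluster of $v$ contains $b$ and $x$ but not $y$. By Lemma~\ref{l:reset}, $q(bx|y)\ge p^2/32$, which contradicts (A). We have thus shown the following.

\noindent {\bf (B)} For each $g\in U$, we have $g'\notin U$ and $\Lambda(g')\subseteq\{a,b\}$.

First consider (I). By (B), each $g'$ lies on the strand of $v$. Choose $g\in U$ so that $g'$ is as high as possible. If $g'$ is the parent of $v$, then $U=\{g\}$, the vertices $g'$, $v$, $g$, and $r$ form a square, and $\{a,b\}$ is a square cherry. Otherwise, the parent $h$ of $v$ is a donor strictly below $g'$. Let $r_2$ be its reticulation child, let $h'$ be the other parent of $r_2$, and let $z\in\Lambda(r_2)$. Put $x$ and $z$ in $W$.

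There is an event $E$ that holds whenever $(h,r_2)$ is used and, within $K_W$, only then. Indeed, if $h'\in U$, then every switching in $K_W$ uses $(h,r_2)$, and we take the event that always holds. If $h'\notin U$, then $\Lambda(h')$ is none of $\{a\}$, $\{b\}$, and $\Lambda(h)=\{a,b\}$. So it contains a leaf $y\notin\{a,b\}$, and we let $E$ read $(h,r_2)$ on $\{z,b,y\}$. The test event $F=E\wedge bx|z$ holds whenever $(g,r)$ and $(h,r_2)$ are used, so $q(F)\ge p^2$. However, a switching in $K_W$ that satisfies $E$ uses $(g',r)$ and $(h,r_2)$, and therefore satisfies $bz|x$. This contradicts (A).

Now consider (II) and (III). By (B) and Lemma~\ref{l:unambiguous}, $g'$ lies strictly above $v$ on the strand that contains $v$, and $g$ lies on the strand below $w$. Let $v'$ be the other parent of $w$, and choose $y\in\Lambda(v')-\Lambda(v)$. This is possible because $\Lambda(v)$ is a singleton. By (P1), $y$ is not a descendant of $w$, so $y\notin\{a,b,x\}$. Put $x$ in $W$, and let $F=\neg bx|y$. In (II), $F$ holds whenever $(g,r)$ and $(v',w)$ are used. In (III), $F$ holds whenever $(g',r)$ and $(v',w)$ are used. Both statements follow from (P2), since exactly one of $b$ and $x$ is then in the cluster of $w$. Hence $q(F)\ge p^2$.

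Let $s\in K_W$ satisfy $F$, and let $t$ be the child of $g'$ other than $r$. The lowest common ancestor of $b$ and $x$ in $\cN_s$ is $g'$, so $y\in C_s(g')$. As $y$ is not a descendant of $r$, we have $y\in C_s(t)$. Since $y\notin\Lambda(t)=\Lambda(v)$, the path to $v'$ in $\cN_s$ passes through $t$. If $c\notin C_s(r)$, reset $r$ to $g$. The paths to $a$, $b$, and $c$ are unchanged, so $K$ still holds, but $ab|x$ fails. If $c\in C_s(r)$, reset $w$ to $v'$. Then $a$ and $b$ are still below $t$ and $c$ is still below $r$, so $K$ holds, but $ab|y$ fails by (P2). By (i) and Lemma~\ref{l:reset}, each of these two cases has probability at most $4\eps/p$. Together with~\eqref{e:KW}, this gives
$$\frac{p^3}{16}-28\eps\le q(F\wedge K_W)\le \frac{8\eps}{p},$$
which is false. The lemma follows.
\end{proof}

\begin{lemma}\label{l:orient}
Let $\{a,b\}$ be a reticulated cherry of $\cN$ with reticulation leaf $b$, and suppose that it is not a square cherry. Then there is a test event $F$ for $(a,b)$ with $q(F)\ge p^2$ such that $\{a,b\}$ is a cherry of every displayed tree in which $F$ holds.
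\end{lemma}

\begin{proof}
Let $v$ be the parent of $a$, let $w$ be the parent of $b$, and let $v'$ be the other parent of $w$. We need a test event with probability at least $p^2$ that fails whenever $(v',w)$ is used. For a tree vertex $h$, write $\Lambda^*(h)=\Lambda(h)-\{a\}$. This set does not contain $b$, and it is non-empty unless $h$ lies on the strand of $a$. In particular, $\Lambda^*(v')\ne\emptyset$. By (P3), $v$ has a parent $u$. We distinguish three cases.

First, suppose that $u$ is a reticulation. Then $a$ lies in $\Lambda(h)$ for no tree vertex $h\ne v$. By Lemma~\ref{l:unambiguous}, $u$ has a parent $h$ with $\Lambda^*(h)\ne\Lambda^*(v')$. Choose $y\in\Lambda^*(h)$ and $y'\in\Lambda^*(v')$ so that one of them lies in only one of these sets. If $(h,u)$ and $(v,w)$ are used, then $b$ meets $\{y,y'\}$ at $h$. If $(v',w)$ is used, then $b$ meets $\{y,y'\}$ at $v'$. So Lemma~\ref{l:meet} provides $F$.

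Second, suppose that $u$ is a donor. By Lemma~\ref{l:unambiguous}, its reticulation child $r$ is not $w$. Let $u'$ be the other parent of $r$, and choose $x\in\Lambda(r)$, $y\in\Lambda^*(v')$, and $z\in\Lambda^*(u')$. The triple $bx|y$ fails whenever $(v',w)$ is used, by (P2). It holds whenever $(v,w)$ and $(u,r)$ are used and $y\notin C_s(r)$. If $v'$ is not a descendant of $r$, then neither is $y$, and we take $F=bx|y$. If $v'$ is a descendant of $r$, then $z$ is not a descendant of $v'$ by (P1), so $by|z$ holds whenever $(v',w)$ is used. In this case, take
$$F=bx|y\ \vee\ \neg by|z.$$
Let $s$ use $(v,w)$. If $y\notin C_s(r)$, then resetting $r$ to $u$ makes $bx|y$ hold. If $y\in C_s(r)$, then resetting $r$ to $u'$ makes $by|z$ fail, by (P2). Hence $q(F)\ge p^2$ by Lemma~\ref{l:reset}.

Third, suppose that $u$ is a fork, and let $t$ be its other child, so that $\Lambda^*(u)=\Lambda(t)$. If $\Lambda^*(v')\ne\Lambda(t)$, then Lemma~\ref{l:meet} provides $F$ as in the first case, with $u$ in place of $h$. So assume that $\Lambda^*(v')=\Lambda(t)$. Then $v'$ lies below $u$ on the strand that contains $t$, or above $u$ on the strand of $u$. If $v'$ were adjacent to $u$, then $\{a,b\}$ would be a square cherry. Hence there is a donor $g$ strictly between $u$ and $v'$. Let $r$ be its reticulation child, let $g'$ be the other parent of $r$, and choose $x\in\Lambda(r)$ and $y\in\Lambda(t)$.

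When $(g,r)$ is used, $by|x$ holds precisely if the path to $b$ leaves the path to $y$ at the lower of $u$ and $v'$. Let $E=by|x$ if $u$ is the lower one, and let $E=\neg by|x$ otherwise. Among the switchings that use $(g,r)$, the event $E$ holds precisely for those that use $(v,w)$.

The only donor on the strand of $a$ is $v$, so $\Lambda^*(g')\ne\emptyset$. If $\Lambda^*(g')\ne\Lambda(t)$, then we can choose $y$ and a leaf $y'\in\Lambda^*(g')$ so that $(g,r)$ can be read on $\{x,y,y'\}$. We let $F$ be the conjunction of $E$ and ``$(g,r)$ is used''. If $\Lambda^*(g')=\Lambda(t)$, then $g'$ lies on one of the two strands that contain $t$ and $u$. By Lemma~\ref{l:unambiguous}, it is the one that does not contain $g$ and $v'$. So $g$ and $g'$ are both above $v'$ or both below $v'$. Hence, whenever $(v',w)$ is used, $E$ fails regardless of the choice at $r$, and we take $F=E$. In either case, $F$ holds whenever $(g,r)$ and $(v,w)$ are used, so $q(F)\ge p^2$.
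\end{proof}

\begin{theorem}\label{t:correct}
Let $\cN$ be an unambiguous tree-child network with a $p$-balanced distribution. If $f$ is accurate, then {\sc Frequency Reconstruction} returns the canonical form of $\cN$.
\end{theorem}

\begin{proof}
We use induction on $n$. The case $n\le 2$ is clear, so let $n\ge 3$. Note that $f$ remains accurate for the network obtained by deleting a leaf as in Section~\ref{sec:structure}, and that $f(E)\le\eps$ implies $q(E)\le 4\eps$.

Every cherry of $\cN$ passes the test in Step~\ref{s:cherry}. Conversely, if $\{a,b\}$ passes, then $q(\neg ab|x)\le4\eps$ for all $x\notin\{a,b\}$, so Lemma~\ref{l:pair} applies with any $c$. For a reticulated cherry, (P2) gives a leaf $x\notin\{a,b\}$ with $q(\neg ab|x)\ge p$, and after a flip the same applies to a square cherry. Hence $\{a,b\}$ is a cherry, and Step~\ref{s:cherry} is correct by induction.

Now assume that $\cN$ has no cherry. We first check that the search in Step~\ref{s:find} succeeds. Let $\{a,b\}$ be a reticulated cherry with reticulation leaf $a$. Let $w$ be the parent of $a$, let $v$ be the parent of $b$, let $v'$ be the other parent of $w$, and choose $c\in\Lambda(v')-\{b\}$. By (P2), $K=ab|c$ holds precisely when $(v,w)$ is used, so (R1) holds. A test event $F$ does not depend on the choice at $w$. Hence $q(F\wedge K)\ge p\,q(F)$, and
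$$f(F\wedge K)\ge \tfrac p2q(F)-\eps\ge \tfrac p4f(F)-2\eps.$$
This is (R2), and (R3) follows in the same way.

Next, let $a$, $b$, and $c$ be any leaves found in Step~\ref{s:find}. By accuracy, (R1) gives condition (i) of Lemma~\ref{l:pair}, and (R2) and (R3) give
\begin{equation}\label{e:both}
\min\{q(F\wedge K),\,q(F\wedge\neg K)\}\ge\tfrac p{16}q(F)-2\eps
\end{equation}
for all test events $F$. By Lemma~\ref{l:pair}, $\{a,b\}$ is a reticulated cherry or a square cherry. If it is not a square cherry and its reticulation leaf is $b$, then Lemma~\ref{l:orient} gives a test event with $q(F)\ge p^2$ and $q(F\wedge\neg K)=0$, contrary to~\eqref{e:both}. Therefore, after replacing $\cN$ with an equivalent network, we may assume that $\{a,b\}$ is a reticulated cherry with reticulation leaf $a$.

Define $w$, $v$, and $v'$ as above. If $K$ fails, then $(v',w)$ is used. Conversely, if $(v',w)$ is used, then $ab|y$ fails for $y\in\Lambda(v')-\{b\}$. So, by (R1), the probability that $(v',w)$ is used and $K$ holds is at most $4\eps$. By induction, $\cM$ is equivalent to $\cN\backslash a$. Let $\sigma^*$ be the edge of $\cN\backslash a$ that results from suppressing $v'$. It is a site of $\cM$. By Lemmas~\ref{l:reset} and~\ref{l:sites}, every other site $\sigma$ satisfies
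$$q(E(\sigma^*,\sigma)\wedge\neg K)\ge p^2-4\eps\quad\text{and}\quad q(E(\sigma,\sigma^*)\wedge\neg K)=0.$$
By accuracy, $\sigma^*$ is the unique site that passes the test in Step~\ref{s:site}. After the flip in Step~\ref{s:attach}, the networks $\cM$ and $\cN\backslash a$ differ only by flips of squares to which $\sigma^*$ is not internal. These are still squares after $a$ has been attached. Hence the network constructed is equivalent to $\cN$.
\end{proof}

We next consider the running time. Steps~\ref{s:cherry} and~\ref{s:find} examine $O(n^3)$ candidates, with $O(n^3)$ conditions each. Step~\ref{s:site} examines $O(n^2)$ pairs of sites, in time $O(n)$ each. There are at most $n$ calls, so the algorithm takes time $O(n^7)$. If $f(E)$ is the proportion of $m$ given trees in which $E$ holds, then $f$ can be computed in time $O(mn^6)$. In this case, we say that the algorithm is {\it applied to} these trees.

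The uniform distribution on the display set of $\cN$ comes from a $\frac12$-balanced distribution. This gives the following extension of the recognition result of~\cite{bls}.

\begin{corollary}\label{c:display}
Two unambiguous tree-child networks have the same display set if and only if they are equivalent. Furthermore, one can decide in polynomial time whether a set $\cP$ of binary phylogenetic $X$-trees is the display set of such a network and, if so, construct it.
\end{corollary}

\begin{proof}
Flips preserve the display set. Conversely, by Theorem~\ref{t:correct}, the algorithm applied to a display set with $p=1/2$ returns the canonical form. For the second statement, apply the algorithm to $\cP$. If it returns a network with $\log_2|\cP|$ reticulations, list its displayed trees and compare them with $\cP$. Otherwise, there is no such network.
\end{proof}

\section{Logarithmically many gene trees are necessary and sufficient}\label{sec:sampling}

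We can now prove the main result of the paper. The trees that are observed need not be binary, need not contain every taxon, and need not be displayed by the network.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $\cN$ be an unambiguous tree-child network on $X$ with $n\ge3$ leaves, let $\cT$ be the random displayed tree given by a $p$-balanced distribution, and let $\eps=10^{-4}p^4$. Let $\cG$ be a random rooted tree with leaves in $X$ such that, for every $Y\subseteq X$ with $|Y|\le 6$, the distributions of $\cG|Y$ and $\cT|Y$ have total variation distance at most $\eps/4$. Let $0<\delta<1$ and
$$m\ge Cp^{-4}\log(n/\delta).$$
Then, with probability at least $1-\delta$, {\sc Frequency Reconstruction} applied to $m$ independent copies of $\cG$ returns the canonical form of $\cN$ in time $O(mn^6+n^7)$. If $\cN$ is normal, then this is $\cN$ itself.
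\end{theorem}

\begin{proof}
Let $E$ be a local event, and let $g$ be the probability that $E$ holds in $\cG$. Then $|g-q(E)|\le\eps/4$. As $mf(E)$ is binomially distributed, the expectation of $e^{\lambda mf(E)}$ is at most $\exp(mg(e^\lambda-1))$ for all real $\lambda$. Markov's inequality with $\lambda=1$ and $\lambda=-1$ shows that each of the events
$$f(E)>2g+\eps/2\quad\text{and}\quad f(E)<g/2-\eps/2$$
has probability at most $e^{-m\eps/2}$. Hence $f$ is accurate except with probability $O(n^6e^{-m\eps/2})$, which is at most $\delta$ if $C$ is large enough. Now apply Theorem~\ref{t:correct}.
\end{proof}

A binary tree on six leaves is determined by its twenty triples. So the hypothesis on $\cG$ holds if $\cG$ is an estimate of $\cT$ in which each triple of $\cT$ is wrong, unresolved, or missing with probability at most $\eps/80$. The errors within a tree may depend arbitrarily on each other and on $\cT$. Since the bound does not depend on $n$, it allows every input tree to contain a number of misplaced leaves that is linear in $n$.

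The theorem also covers a limited amount of incomplete lineage sorting. In the network multispecies coalescent~\cite{yu12}, each edge has a length and the stem is infinitely long. One lineage starts at each leaf and moves towards the root. At a reticulation, each lineage independently chooses a parent according to the inheritance probabilities, and any two lineages in the same edge merge at rate one.

\begin{corollary}\label{c:coalescent}
The conclusion of Theorem~\ref{t:main} holds for gene trees generated on $\cN$ by the network multispecies coalescent, provided that all inheritance probabilities are at least $p$ and all edges into tree vertices have length at least $\ln(20/\eps)$.
\end{corollary}

\begin{proof}
Let $|Y|\le6$. The restriction of the gene tree to $Y$ is generated by the same process started from $Y$. Draw a switching $s$ with independent choices, and let the first of these lineages to reach a reticulation follow $s$. Suppose that, each time two lineages meet at a tree vertex, they merge in the edge directly above it. Then at most one lineage reaches each reticulation, and the resulting tree is $\cT_s|Y$. At most five such mergers are required, and each fails with conditional probability at most $\eps/20$.
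\end{proof}

The next proposition shows that the dependence on $n$ in Theorem~\ref{t:main} cannot be improved. It leaves a gap between $p^{-2}$ and $p^{-4}$.

\begin{proposition}\label{p:log}
For each $n\ge5$, there is a set of normal networks on $n$ leaves, with independent choices and inheritance probabilities $p$ and $1-p$, that has the following property. If one of them is chosen uniformly at random, then any method that is given $m\le\frac14p^{-2}\ln n$ of its random displayed trees identifies it with probability at most $e^{-\Omega(\sqrt n)}$.
\end{proposition}

\begin{proof}
Start with the triple $bc|d$. Add a hybrid leaf $x$ whose reticulation has parents on the edges into $b$ and $c$, and a hybrid leaf $y$ whose reticulation has parents on the edges into $b$ and $d$. Give probability $p$ to each of the two new edges that leave the strand of $b$. The two donors on this strand can be ordered in two ways. This gives two distinct normal networks, and they yield the same tree unless both of these edges are used.

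Replace $g=\lfloor n/5\rfloor$ leaves of a binary tree on $n-4g$ leaves with copies of this gadget, choosing each order independently and uniformly. Condition on the $m$ switchings. If, for $j$ of the gadgets, no switching uses both edges, then the sample does not depend on their orders, and a method succeeds with probability at most $2^{-j}$. The overall probability of success is therefore at most
$$\left(1-\tfrac12(1-p^2)^m\right)^g.$$
The result follows because $(1-p^2)^m\ge e^{-2p^2m}\ge n^{-1/2}$.
\end{proof}

\section{Minimum Hybridisation for almost all samples of displayed trees}\label{sec:hybrid}

For a set $\cP$ of binary phylogenetic $X$-trees, let $h(\cP)$ be the least number of reticulations of a network that displays $\cP$. Here the minimum is over all networks, tree-child or not. It does not change if reticulations of in-degree $d>2$ are allowed and counted $d-1$ times, because they can be split into binary ones.

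\begin{theorem}\label{t:hybrid}
There is an absolute constant $C'$ with the following property. Let $\cN$ be an unambiguous tree-child network with $n$ leaves and $k\ge1$ reticulations, let $0<\eta\le1$, and let $0<\delta<1$. Let $\cP$ consist of $m\ge C'\eta^{-1}\log(n/\delta)$ trees drawn independently and uniformly from the display set of $\cN$. Then, with probability at least $1-\delta$, {\sc Frequency Reconstruction} applied to these trees returns a network with $k$ reticulations that displays $\cP$, and
$$h(\cP)>(1-\eta)k.$$
In particular, if $m\ge C'k\log(n/\delta)$, then this network is an optimal solution to {\sc Minimum Hybridisation}.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:main} with $p=1/2$, the algorithm returns a network equivalent to $\cN$ except with probability $\delta/2$. It remains to bound $h(\cP)$.

Condition on the first tree $\cT_1$, and consider a network $\cN'$ with $j<k$ reticulations that displays it. Start from an embedding of $\cT_1$ in $\cN'$, extended upwards to include the stem. If an edge of $\cN'$ is not in the current subgraph, extend it in both directions to a directed path that meets the subgraph exactly in its two ends, and add this path. Each addition increases the number of independent cycles by one, so we reach $\cN'$ after $j$ additions. Up to suppressing vertices of degree two, an addition subdivides two edges, possibly the same one twice, and joins the new vertices. As $k<n$, there are at most $2n-1+3k\le 5n$ edges at any stage. Hence, over all $j<k$, there are at most $(5n)^{2k}$ possibilities for $\cN'$.

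If $j\le(1-\eta)k$, then $\cN'$ displays at most a fraction $2^{-\eta k}$ of the $2^k$ trees displayed by $\cN$. Therefore the probability that $h(\cP)\le(1-\eta)k$ is at most
$$\left((5n)^2\,2^{-\eta(m-1)}\right)^k,$$
which is at most $\delta/2$ if $C'$ is large enough. For the last statement, take $\eta=1/k$.
\end{proof}

The network returned is tree-child, and it is normal if $\cN$ is normal. In the exact case, it is therefore also optimal for the tree-child version of the problem and, if $\cN$ is normal, for the normal version studied in~\cite{bls}. The counting argument relies on uniform sampling, and we do not know whether exact optimality holds with polynomially many trees for every $p$-balanced distribution.

\section{Arbitrary tree-child networks can need exponentially many trees}\label{sec:ladder}

In this last section, we show that Theorem~\ref{t:main} fails for tree-child networks that display a tree twice, even if we only ask for the display set.

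\begin{theorem}\label{t:ladder}
For all $n\ge4$, there are tree-child networks $\cN_1$ and $\cN_2$ on the same $n$ leaves, with independent choices and all inheritance probabilities in $[\frac29,\frac79]$, such that
\begin{enumerate}[{\rm (i)}]
\item $\cN_1$ and $\cN_2$ have different display sets and different numbers of reticulations, and
\item their random displayed trees have total variation distance at most $2^{2-n}$.
\end{enumerate}
Consequently, a method that identifies each of the two with probability at least $2/3$ needs more than $2^{n-4}$ independent trees.
\end{theorem}

\begin{proof}
Let $t=n-1$. Take a directed path that ends at a leaf $\ell_0$ and whose other vertices, from bottom to top, are
$$u_1,\ u_2,\ v_1,\ u_3,\ v_2,\ \ldots,\ u_t,\ v_{t-1},\ v_t.$$
For each $i\in\{1,\ldots,t\}$, add a reticulation $r_i$ with parents $u_i$ and $v_i$ and with a leaf $\ell_i$ as its child. The resulting network $\cL$ is tree-child. Let the choices be independent, and let $\gamma_i\in[0,1]$ be the probability that $(v_i,r_i)$ is used.

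For $i<t$, let $D_i$ be the event that $(v_i,r_i)$ and $(u_{i+1},r_{i+1})$ are both used. The events $D_i$ and $D_{i+1}$ are disjoint. The displayed tree is the caterpillar obtained from $(\ell_0,\ell_1,\ldots,\ell_t)$, listed from bottom to top, by interchanging $\ell_i$ and $\ell_{i+1}$ for each $i$ such that $D_i$ occurs. An intersection of events $D_i$ is empty if it involves two consecutive indices. Otherwise, its probability is the product of the corresponding numbers
$$d_i=\gamma_i(1-\gamma_{i+1}).$$
By inclusion and exclusion, the distribution of the displayed tree depends only on $d_1,\ldots,d_{t-1}$.

An edge with probability zero can be deleted, after which we suppress its ends. Let $\cN_1$ be obtained in this way from the values $\gamma_i=2/3$ for $i<t$ and $\gamma_t=0$. Then $d_i=2/9$ for $i\le t-2$, and $d_{t-1}=2/3$. Let $\cN_2$ be obtained from the values
$$\gamma_i=\frac{2^{i+1}-1}{3(2^i-1)}\quad\text{for $i<t$,}\qquad \gamma_t=0.$$
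Here $\gamma_1=1$, and $2/3<\gamma_i\le7/9$ for $1<i<t$. So $\cN_1$ has $t-1$ reticulations and $\cN_2$ has $t-2$. The network $\cN_1$ displays $(\ell_0,\ell_1,\ldots,\ell_t)$. The network $\cN_2$ does not, because $\gamma_1=1$ and $\gamma_t=0$ force some $D_i$ to occur. This proves (i).

A direct calculation shows that the second list of values also gives $d_i=2/9$ for $i\le t-2$. If its last value is changed from $0$ to $1/(2^t-1)$, then it gives $d_{t-1}=2/3$ as well, and hence exactly the distribution of $\cN_1$. This change affects the switching with probability $1/(2^t-1)\le2^{2-n}$, which proves (ii).

Finally, samples of $m$ trees from the two networks have total variation distance at most $m2^{2-n}$. A method that is correct with probability $2/3$ for both needs this distance to be at least $1/3$, and so $m>2^{n-4}$.
\end{proof}

\end{document}
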